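\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\To}{\mathcal{T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\BMOA}{\mathbf{BMOA}}
\newcommand{\Mult}[1]{\mathbf{Mult}(#1)}
\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Universal multipliers and rearrangements]{Universal multipliers for rearrangement invariant families of sub-Hardy Hilbert spaces}
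\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-extreme de Branges-Rovnyak space $\hb$ is determined by the quotient $b/a$ of its symbol by the Pythagorean mate. Malman and Seco found the multipliers common to all $\hb$ when this quotient runs through a Hardy space or a Privalov class. We solve the problem for every rearrangement invariant linear subspace of the Smirnov class, with no topological or growth assumptions, and show that outer symbols already give the full answer. We also determine, for all $0<p<\infty$, the multipliers common to the ranges of the co-analytic Toeplitz operators $\To_{\conj a}$ with $1/a\in\hil^p$. Malman and Seco conjectured that they form a Lipschitz class. The conjecture fails for every $p$, by a logarithmic factor.
\end{abstract}

\subjclass[2020]{Primary 30H45; Secondary 47B35, 46E30}
\keywords{de Branges-Rovnyak spaces, multipliers, rearrangements}
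\maketitle

\section{Introduction}

\subsection{De Branges-Rovnyak spaces and range spaces}

Let $\D$ be the unit disk, $\T$ its boundary, and $\sigma$ the normalized arclength on $\T$. We write $\ip fg=\int_\T f\conj g\,d\sigma$, and $P[f]$ for the Poisson integral of $f$. The Hardy spaces are denoted by $\hil^p$ and the Smirnov class by $\N^+$. If $P_+$ is the orthogonal projection of $L^2(\T)$ onto $\hil^2$ and $P_-=I-P_+$, then $\To_gf=P_+(gf)$ and $H_gf=P_-(gf)$ are the Toeplitz and Hankel operators with symbol $g$.

Let $b$ be a non-extreme point of the unit ball of $\hil^\infty$. Its \emph{Pythagorean mate} is the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\T$. The de Branges-Rovnyak space $\hb$ has the reproducing kernel $(1-\conj{b(\lambda)}b(z))/(1-\conj\lambda z)$. Its members are the functions $f\in\hil^2$ for which some $f_+\in\hil^2$ satisfies
\begin{equation}\label{E:Mate}
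\To_{\conj b}f=\To_{\conj a}f_+,\qquad\text{and then}\qquad \|f\|_{\hb}^2=\|f\|_2^2+\|f_+\|_2^2 .
\end{equation}
It contains the range space $M(\conj a)=\To_{\conj a}\hil^2$. See \cite{Sarason} for these facts. We denote the multiplier algebras of the two spaces by $\Mult\hb$ and $\Mult{M(\conj a)}$. Both are contained in $\hil^\infty$.

\subsection{Universal multipliers and the Malman-Seco theorem}

For $X\subset\N^+$ put $\F(X)=\{b: b/a\in X\}$. A \emph{universal multiplier} for $\F(X)$ is a function which belongs to $\Mult\hb$ for all $b\in\F(X)$. Let $\Lambda^a_\alpha$ be the analytic Lipschitz-Zygmund class of order $\alpha$, and let $\mathcal G_\alpha$ be the Gevrey class of those $m$ with $\widehat m(n)=O(\exp(-cn^\alpha))$ for some $c>0$. Davis and McCarthy \cite{DM} proved that the universal multipliers for $\F(\N^+)$ form the class $\mathcal G_{1/2}$. The main results of \cite{MS} treat the Hardy spaces and the Privalov classes $\N^q=\{f\in\N^+:\log^+|f|\in L^q(\T)\}$.

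\begin{thm*}[\textbf{Malman-Seco}]
For $0<p<\infty$ and $1<q<\infty$,
\[\bigcap_{b\in\F(\hil^p)}\Mult\hb=\Lambda^a_{1/p},\qquad \bigcap_{b\in\F(\N^q)}\Mult\hb=\mathcal G_{1/(1+q)}.\]
\end{thm*}

In \cite[Section 6.1]{MS} they conjectured that the range spaces alone produce the Lipschitz class, that is, that
\[\U_p:=\bigcap\big\{\Mult{M(\conj a)} : a\in\hil^\infty \text{ outer},\ 1/a\in\hil^p\big\}\]
equals $\Lambda^a_{1/p}$.

\subsection{Main results}

Let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,1)$. We call a linear subspace $X$ of $\N^+$ \emph{rearrangement invariant} if $f\in X$, $g\in\N^+$ and $g^*\le f^*$ imply $g\in X$. No topology on $X$ is assumed.

We measure the smoothness of $m\in\hil^\infty$ by
\[E_n(m):=\Big\|\sum_{j\ge0}\widehat m(n+j)z^j\Big\|_{\BMOA}=\sup\big\{|\ip{z^nF}{m}|:F\in\hil^\infty,\ \|F\|_1\le1\big\},\]
where $\BMOA=P_+L^\infty(\T)$ carries the quotient norm. Clearly
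\begin{equation}\label{E:EnBounds}
|\widehat m(n)|\le E_n(m)\le\inf_{\deg Q<n}\|m-Q\|_\infty\le\sum_{j\ge n}|\widehat m(j)|.
\end{equation}
We measure the size of $\phi\in\N^+$ by
\begin{equation}\label{E:WDef}
W_\phi(t):=\inf_{0<r<1}r^{-t}\exp P[V_\phi](r),\qquad t>0,
\end{equation}
where $V_\phi(e^{i\theta})=\log^+\phi^*(|\theta|/\pi)$, $|\theta|<\pi$, is the symmetric decreasing rearrangement of $\log^+|\phi|$.

\begin{mainthm}\label{T:A}
Let $X\neq\{0\}$ be any rearrangement invariant linear subspace of $\N^+$. The following are equivalent for $m\in\hil^\infty$.
\begin{enumerate}[(i)]
\item $m\in\Mult\hb$ for every $b\in\F(X)$.
\item $m\in\Mult\hb$ for every outer $b\in\F(X)$.
\item $\sup_{n\ge1}W_\phi(n)E_n(m)<\infty$ for every $\phi\in X$.
\end{enumerate}
\end{mainthm}

Condition (iii) is easy to evaluate. By a \emph{symmetric quasi-Banach space} we mean a non-zero complete quasi-normed space $Y$ of measurable functions on $\T$ such that $f\in Y$ and $g^*\le f^*$ imply $g\in Y$ and $\|g\|_Y\le\|f\|_Y$. Its fundamental function is $\omega(t)=\|1_E\|_Y$, where $\sigma(E)=t$.

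\begin{cor}\label{C:Quasi}
If $Y$ is a symmetric quasi-Banach space, then the universal multipliers for $\F(\N^+\cap Y)$ are the functions $m\in\hil^\infty$ with $E_n(m)=O(\omega(1/n))$.
\end{cor}

The condition $E_n(m)=O(n^{-\alpha})$ describes $\Lambda^a_\alpha$. One direction is Jackson's theorem and \eqref{E:EnBounds}. For the other, note that the $j$th smooth dyadic block of $m$ has supremum norm $O(E_{2^{j-1}}(m))$. So the first equality of Malman and Seco holds for all the Lorentz spaces $L^{p,r}$, including weak $L^p$. For the Orlicz space $\exp L^\beta$ the condition is $E_n(m)=O((\log n)^{-1/\beta})$.

\begin{cor}\label{C:Orlicz}
Let $\Phi$ be convex and strictly increasing on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(2x)\le C\Phi(x)$. Let $X=\{f\in\N^+:\Phi(\log^+|f|)\in L^1(\T)\}$ and define $x_n$ by $x_n\Phi(x_n)=n$. The universal multipliers for $\F(X)$ are the functions with $\widehat m(n)=O(e^{-cx_n})$ for some $c>0$.
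\end{cor}

The choice $\Phi(x)=x^q$ gives the second equality of Malman and Seco, and $q=1$ gives the Davis-McCarthy theorem.

Our second theorem settles the conjecture. Put
\[\delta(z)=1-|z|^2,\qquad L(z)=\log\frac e{\delta(z)},\qquad d\tau=\delta^{-2}dA,\]
where $dA$ is normalized area measure. Let $d(z,\lambda)$ be the distance in the hyperbolic metric $2|dz|/\delta(z)$.

\begin{mainthm}\label{T:B}
Let $m\in\hil^\infty$.
\begin{enumerate}[(i)]
\item If $0<p\le2$, then $m\in\U_p$ if and only if, for some (equivalently, every) integer $k>1/p$,
\[|m^{(k)}(z)|\le C\,\delta(z)^{1/p-k}L(z)^{1/2},\qquad z\in\D .\]
\item If $2<p<\infty$ and $1/s=1/2-1/p$, then $m\in\U_p$ if and only if
\[\int_{\{z\,:\,|d(z,\lambda)-\log L(\lambda)|\le1\}}\big(\delta^{1-1/p}|m'|\big)^s\,d\tau\le C\,L(\lambda)^{s/2},\qquad\lambda\in\D .\]
\end{enumerate}
For $\beta\ge0$, the function $\sum_{j\ge1}j^\beta2^{-j/p}z^{2^j}$ belongs to $\U_p$ if and only if $\beta\le\min(1/2,1/p)$. In particular, $\Lambda^a_{1/p}\subsetneq\U_p$ for every $p\in(0,\infty)$.
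\end{mainthm}

\subsection{Related results and comments}

\subsubsection{Hankel operators and duality}
Malman and Seco derive their theorem from an abstract criterion \cite[Proposition 5.1]{MS}. For suitable $F$-spaces $X$ in which $\hil^\infty$ is dense, it identifies the universal multipliers with the symbols of continuous Hankel operators $X\to\conj{\BMOA}$. One then needs a duality theorem for the space at hand, such as that of Duren, Romberg and Shields \cite{DRS}. Results on duality and Hankel operators are known, under additional hypotheses, for Hardy-Orlicz spaces \cite{BG,ST}, for Hardy spaces built on rearrangement invariant spaces \cite{Lesnik}, and for Nevanlinna-type spaces \cite{MaSt}. These are the results closest to our two corollaries. Our proof uses none of them, and Theorem \ref{T:A} includes spaces such as weak $\hil^p$, in which $\hil^\infty$ is not dense.

\subsubsection{Borrowed ideas}
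As in \cite{MS}, we produce multipliers of $\hb$ by a sufficient condition of Lotto and Sarason \cite{LS}. The idea that varying the inner factor of $b$ forces a Hankel operator to be bounded is also from \cite{LS}. We imitate inner factors by outer ones. The rank one identity in Lemma \ref{L:Test} is the usual device for obtaining necessary conditions for products of Toeplitz or Hankel operators; see \cite{TVZ,Zheng}.

\subsection{Outline of the paper and the methods}

Section \ref{S:Criteria} turns both multiplier problems into weighted inequalities. Section \ref{S:Sym} contains two estimates for outer functions, one on Taylor coefficients and one on Carleson measures. In Section \ref{S:ProofA} we combine them with a category argument and an average over rotations to prove Theorem \ref{T:A} and its corollaries. Section \ref{S:ProofB}, which is independent of Sections \ref{S:Sym} and \ref{S:ProofA}, proves Theorem \ref{T:B}. In Section \ref{S:Final} we answer the question from \cite{MS} about $\F(\BMOA)$.

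We use Carleson's embedding theorem, non-tangential maximal functions and other standard Hardy space theory freely; see \cite{Garnett}. The signs $\lesssim$ and $\approx$ denote inequality and equality up to constant factors.

\section{Two multiplier criteria}\label{S:Criteria}

Lotto and Sarason showed that if $m\in\hil^\infty$ has the form $m=\To_{\conj a}u$ with $u\in\BMOA$, then $m\in\Mult\hb$ (see \cite[Theorem 2]{LS} and \cite[Corollary 2.2]{MS}). We need the dual form of this statement.

\begin{lem}\label{L:LS}
If $m\in\hil^\infty$ and $|\ip Fm|\le C\|aF\|_1$ for all $F\in\hil^\infty$, then $m\in\Mult\hb$.
\end{lem}

\begin{proof}
By the Hahn-Banach theorem there is $g\in L^\infty(\T)$ with $\ip Fm=\ip{aF}g$ for all $F\in\hil^\infty$. Hence $m=P_+(\conj ag)=\To_{\conj a}P_+g$.
\end{proof}

For a weight $w$ we write $\|F\|_w^2=\int|F|^2w\,d\sigma$.

\begin{lem}\label{L:Range}
Let $a\in\hil^\infty$ be outer and $w=|a|^2$. A function $m\in\hil^\infty$ belongs to $\Mult{M(\conj a)}$ if and only if there is a constant $M$ with
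\begin{equation}\label{E:WeightedHankel}
\|H_{\conj m}F\|_w\le M\|F\|_w,\qquad F\in\hil^2 .
\end{equation}
\end{lem}

\begin{proof}
The continuous functionals on $(\hil^2,\|\cdot\|_w)$ are the maps $F\mapsto\ip{aF}{u}=\ip F{\To_{\conj a}u}$ with $u\in\hil^2$. So the dual of this normed space is $M(\conj a)$. Since $\ip F{mg}=\ip{\To_{\conj m}F}g$, the uniform boundedness principle shows that $m$ is a multiplier exactly when $\To_{\conj m}$ is bounded in the norm $\|\cdot\|_w$. Finally, $\To_{\conj m}F=\conj mF-H_{\conj m}F$.
\end{proof}

\section{Outer functions and rearrangements}\label{S:Sym}

In this section $V\ge0$ is a fixed integrable function on $\T$ which is symmetric decreasing: $V(e^{i\theta})$ is even in $\theta$ and non-increasing on $(0,\pi)$. We define $W$ by \eqref{E:WDef} with $V$ in place of $V_\phi$, and set
\[\K=\{v\in L^1(\T)\text{ real}:\ \sigma(v>t)\le\sigma(V>t)\text{ for all }t\ge0\}.\]
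This is a closed subset of $L^1(\T)$. For $v\in\K$, let $\phi_v$ be the outer function with $|\phi_v|=e^v$ and $\phi_v(0)>0$. The results needed later are Propositions \ref{P:Coeff} and \ref{P:Carleson}.

\subsection{The radial growth}

For each $r$ the function $\zeta\mapsto P[V](r\zeta)$ is symmetric decreasing. Put
\[\ell(y)=P[V](e^{-y}),\qquad N(y)=-\ell'(y),\qquad\text{so that}\quad \log W(t)=\inf_{y>0}\big(\ell(y)+ty\big).\]
Write $V=\int_0^\infty1_{\{|\theta|<\alpha(t)\}}dt$, where $\alpha(t)=\pi\sigma(V>t)$. The harmonic measure of the arc $|\theta|<\alpha$ at $e^{-y}$ is $\frac\alpha\pi+\frac2\pi\sum_{j\ge1}e^{-jy}\frac{\sin j\alpha}j$. Differentiating and summing the series, we get
\begin{equation}\label{E:NFormula}
N(y)=\frac1{2\pi}\int_0^\infty\frac{\sin\alpha(t)}{\sinh^2(y/2)+\sin^2(\alpha(t)/2)}\,dt .
\end{equation}
Thus $N$ is continuous, non-negative and non-increasing, and $N(y)\sinh^2(y/2)$ is non-decreasing. In particular $\ell$ is convex. Since $4\cosh^2(1/2)<6$, we also have
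\begin{equation}\label{E:Doubling}
N(y)\le6N(2y),\qquad yN(y)\le6\big(\ell(y)-\ell(2y)\big)\le6\ell(y),\qquad 0<y\le1 .
\end{equation}

\subsection{Large Taylor coefficients}

\begin{prop}\label{P:Coeff}
For every integer $n\ge N(1/2)+2$,
\[\sup\big\{|\widehat{\phi_Vh}(n)|: h\text{ a polynomial},\ \|h\|_1\le1\big\}\ge\tfrac14W(n/72).\]
\end{prop}

\begin{proof}
Call the supremum $\kappa$. By the Hahn-Banach theorem there is $g\in L^\infty(\T)$ with $\|g\|_\infty=\kappa$ and $\widehat{\phi_Vh}(n)=\widehat{gh}(n)$ for all polynomials $h$. Testing on monomials, we see that $g\in\hil^\infty$ and that $\phi_V-g=O(z^{n+1})$ at the origin.

Choose $y\in(0,1/2]$ with $N(y)+1/y=n$. The Schwarz lemma in the disk $|z|\le e^{-y}$, applied at the point $e^{-2y}$, gives
\[e^{\ell(2y)}-\kappa\le e^{-ny}\big(e^{\ell(y)}+\kappa\big).\]
Since $\ell(y)\le\ell(2y)+yN(y)=\ell(2y)+ny-1$, it follows that $2\kappa\ge(1-e^{-1})e^{\ell(2y)}$. By \eqref{E:Doubling} we have $N(y)\le36N(4y)$, and so
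\[\ell(2y)\ge\ell(4y)+2yN(4y)\ge\ell(4y)+\frac{ny-1}{18}\ge\log W(n/72)-\frac1{18}.\qedhere\]
\end{proof}

\subsection{A Carleson measure}

Suppose now that $V$ is unbounded. Then $\ell(y)$ and $N(y)$ tend to infinity as $y\to0$, and $W(t)\to\infty$ as $t\to\infty$. Fix a positive integer $n_0\ge N(1)$, and let $n_{k+1}$ be the least integer with
\[n_{k+1}\ge2n_k\qquad\text{and}\qquad W(n_{k+1})\ge eW(n_k).\]
Choose $y_k\in(0,1]$ with $N(y_k)=n_k$, and put $r_k=e^{-y_k}$. For $n\ge n_0$ the infimum defining $\log W(n)$ is attained at a point $y\le1$ with $N(y)=n$, so $W(n+1)\le eW(n)$. Therefore
\begin{equation}\label{E:Wk}
W(n_k)=r_k^{-n_k}e^{\ell(y_k)},\qquad W(n_{k+1})\le e^2W(2n_k).
\end{equation}

\begin{prop}\label{P:Carleson}
For all $v\in\K$ and $f\in\hil^1$,
\[\sum_{k\ge0}e^{-\ell(y_k)}\int_\T|(\phi_vf)(r_k\zeta)|\,d\sigma(\zeta)\lesssim\|f\|_1 .\]
\end{prop}

The proof rests on a pointwise estimate for the non-negative functions
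\[D_k(x)=P[V](r_k)-P[V](r_ke^{ix}).\]

\begin{lem}\label{L:Pointwise}
There is an absolute constant $C$ such that $\sum_{k:\,y_k\le x}e^{-D_k(x)}\le C$ for $0<x\le\pi$.
\end{lem}

\begin{proof}
Split $V=V_1+V_2$, where $V_1$ collects the layers with $\alpha(t)>x/4$ and $V_2$ those with $\alpha(t)\le x/4$. Both are symmetric decreasing. Let $\ell=\ell_1+\ell_2$ and $N=N_1+N_2$ be the corresponding splittings.

The Poisson kernel at $e^{-y}$ is $\frac12\sinh y/(\sinh^2(y/2)+\sin^2(\theta/2))$. For $|\theta|\le x/4$,
\[\sin^2\frac{x-\theta}2-\sin^2\frac\theta2=\sin\frac x2\,\sin\Big(\frac x2-\theta\Big)\gtrsim x^2 .\]
So for $y\le x$ the kernel at $x-\theta$ is at most $1-c$ times the kernel at $\theta$, with an absolute $c>0$. The contribution of $V_1$ to $D_k$ is non-negative, and hence
\begin{equation}\label{E:Dk}
D_k(x)\ge c\,\ell_2(y_k)\qquad\text{if }y_k\le x .
\end{equation}

Let $i$ be the first index with $y_i\le x$. For the layers in $V_1$ we have $\sinh(y_i/2)\lesssim\sin(\alpha(t)/2)$. By \eqref{E:NFormula}, $N_1\lesssim N_1(y_i)\le n_i$ on $(0,y_i]$. Thus there is an absolute $j_0$ such that, with $j=i+j_0$, we have $N_1\le n_j/2$ on $(0,y_j]$. For $k\ge j$ this gives $\ell_1(y_k)-\ell_1(y_j)\le n_jy_j$ and $n_k\le2N_2(y_k)$. Using \eqref{E:Wk}, and then \eqref{E:Doubling} for $V_2$, we obtain
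\[k-j\le\log W(n_k)-\log W(n_j)\le\ell_2(y_k)+n_ky_k\le13\,\ell_2(y_k).\]
Together with \eqref{E:Dk}, this bounds the sum by $j_0$ plus a geometric series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Carleson}]
By Carleson's theorem it suffices to show that, for every arc $I$ of length $2h\le2\pi$,
\begin{equation}\label{E:Box}
\sum_{y_k\le h}e^{-\ell(y_k)}\int_Ie^{P[v](r_k\zeta)}d\sigma(\zeta)\lesssim h .
\end{equation}
We may replace $v$ by $\max(v,0)$. The rearrangement inequality on the circle \cite{BT} says that $\iint f(\zeta)g(\xi)\kappa(\zeta\conj\xi)\,d\sigma\,d\sigma$, for $f,g\ge0$ and a symmetric decreasing kernel $\kappa\ge0$, does not decrease when $f$ and $g$ are replaced by their symmetric decreasing rearrangements. Hence
\[\int_EP[v](r\zeta)\,d\sigma\le\int_{E^\#}P[V](r\zeta)\,d\sigma\]
for every measurable set $E$, where $E^\#$ is the arc centered at $1$ with the same measure as $E$. By the Hardy-Littlewood-P\'olya majorization principle, the inequality persists when the increasing convex function $\exp$ is applied to both integrands. So the left side of \eqref{E:Box} is at most
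\[\sum_{y_k\le h}\int_0^he^{-D_k(x)}dx\le\sum_{y_k\le h}y_k+\int_0^h\sum_{y_k\le x}e^{-D_k(x)}\,dx .\]
The last integral is $O(h)$ by Lemma \ref{L:Pointwise}. The sum before it is $O(h)$ because $n_{k+1}\ge2n_k$ implies $\sinh^2(y_{k+1}/2)\le\frac12\sinh^2(y_k/2)$.
\end{proof}

\section{Proof of the first main theorem}\label{S:ProofA}

\subsection{A criterion for a single distribution}

We keep the notation $V$, $W$, $\K$ of Section \ref{S:Sym}. Theorem \ref{T:A} will follow from a statement which involves no linear structure.

\begin{prop}\label{P:Main}
Let $m\in\hil^\infty$.
\begin{enumerate}[(i)]
\item If $\sup_nW(2n)E_n(m)<\infty$, then $m\in\Mult\hb$ whenever $\log|b/a|\in\K$.
\item If $m\in\Mult\hb$ for all outer $b$ with $\log|b/a|\in\K$, then $\sup_nW(n/100)E_n(m)<\infty$.
\end{enumerate}
\end{prop}

\subsection{From decay to universal multiplier}

\begin{proof}[Proof of Proposition \ref{P:Main}(i)]
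The function $v=\log^+|b/a|$ lies in $\K$, and $e^{-v}\le\sqrt2|a|$. By Lemma \ref{L:LS} it suffices to prove that $|\ip Fm|\lesssim\|F/\phi_v\|_1$ for $F\in\hil^\infty$. This is trivial if $V$ is bounded, so assume that it is not. Set
\[A_k=e^{-\ell(y_k)}\int_\T|F(r_k\zeta)|\,d\sigma(\zeta),\qquad Q_k(z)=\sum_{j\ge0}\widehat F(j)\,r_k^{\,j-n_k+|j-n_k|}z^j .\]
The function $Q_k$ has the same coefficients as $F$ up to order $n_k$, and $Q_k\to F$ in $\hil^2$. It equals $r_k^{-n_k}$ times the convolution of $F(r_k\zeta)$ with a Poisson kernel multiplied by $\zeta^{n_k}$. So $Q_k\in\hil^\infty$, and $\|Q_k\|_1\le W(n_k)A_k$ by \eqref{E:Wk}. Writing $F=Q_0+\sum_k(Q_{k+1}-Q_k)$, we get
\[|\ip Fm|\le\|m\|_\infty W(n_0)A_0+\sum_{k\ge0}E_{n_k}(m)W(n_{k+1})(A_k+A_{k+1}).\]
The products $E_{n_k}(m)W(n_{k+1})$ are bounded by \eqref{E:Wk}, and $\sum_kA_k\lesssim\|F/\phi_v\|_1$ by Proposition \ref{P:Carleson}.
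\end{proof}

\subsection{From universal multiplier to decay}

\begin{lem}\label{L:Uniform}
Under the hypothesis of Proposition \ref{P:Main}(ii), there is a constant $C$ such that
\begin{equation}\label{E:Uniform}
|\ip{zF}m|\le C\int_\T|F|e^{-v}d\sigma
\end{equation}
for all $F\in\hil^\infty$ and all bounded $v\in\K$.
\end{lem}

\begin{proof}
For $v\in\K$ let $b_v$ be the outer symbol with quotient $\phi_v$. As $\log|b_v|=v-\frac12\log(1+e^{2v})$ is a Lipschitz function of $v$, the map $v\mapsto b_v(z)$ is continuous on $\K$ for each $z\in\D$. The multiplier norm of $m$ on $\hil(b_v)$ is at most $M$ exactly when the product of $M^2-m(z)\conj{m(\lambda)}$ with the reproducing kernel is positive semidefinite. This is a closed condition on $v$. By Baire's theorem there are $v_0\in\K$, $\eps>0$ and $M$ such that the norm is at most $M$ whenever $v\in\K$ and $\|v-v_0\|_1<3\eps$.

\emph{Step 1: bounded $v\in\K$ with $\|v-v_0\|_1<2\eps$.} Let $S_j(z)=\exp\big(-\eps\frac{1+z^j}{1-z^j}\big)$. For $r<1$ the function $\log|S_j(r\zeta)|$ is negative and has $L^1$-norm $\eps$. So the bound $M$ applies to the symbol with the bounded outer quotient $\psi(z)=\phi_v(z)S_j(rz)$. By \eqref{E:Mate},
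\[\|\To_{\conj\psi}(mf)\|_2^2\le M^2\big(\|f\|_2^2+\|\To_{\conj\psi}f\|_2^2\big),\qquad f\in\hil^2 .\]
Letting $r\to1$, we obtain the same inequality for $\psi=\phi_vS_j$.

Let $g$ be a polynomial of degree less than $j$, and take $f=(S_j-e^{-\eps})\conj{zg}$ on $\T$. Then $f\in\hil^2$ and $\|f\|_2\le2\|g\|_2$. Moreover $\conj{S_j}f=(1-e^{-\eps}\conj{S_j})\conj{zg}$, so $\To_{\conj\psi}f=0$. Hence
\[\Big|\int_\T m\,\conj{z\phi_vgh}\,(1-e^{-\eps}\conj{S_j})\,d\sigma\Big|\le2M\|g\|_2\|h\|_2,\qquad h\in\hil^2 .\]
As $j\to\infty$, $S_j\to e^{-\eps}$ weak-star in $L^\infty(\T)$. Thus $(1-e^{-2\eps})|\ip{z\phi_vgh}m|\le2M\|g\|_2\|h\|_2$, and this extends to all $g\in\hil^2$. Factoring $F/\phi_v=gh$ with $\|g\|_2\|h\|_2=\|F/\phi_v\|_1$, we get \eqref{E:Uniform} with $C=2M/(1-e^{-2\eps})$.

\emph{Step 2: all bounded members of $\K$.} Replace $v_0$ by $0$ on a set of small measure $\eta>0$ on which it takes its largest values, and truncate it from below elsewhere. This produces a bounded function $v_1$ with $\|v_1-v_0\|_1<\eps$ and
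\[\sigma(v_1>t)\le\max\big(\sigma(V>t)-\eta,0\big),\qquad t\ge0 .\]
Choose $T>0$ with $\sigma(V>T)\le\eta$ and $\int_{V>T}(V+\|v_1\|_\infty)\,d\sigma<\eps$. Given a bounded $u\in\K$, let $v=u$ on $\{u>T\}$ and $v=v_1$ elsewhere. For $t\ge0$,
\[\sigma(v>t)\le\min\big(\eta,\sigma(V>t)\big)+\sigma(v_1>t)\le\sigma(V>t).\]
So $v\in\K$. Also $\|v-v_1\|_1<\eps$, and Step 1 applies to $v$. Since $u\le v+T+\|v_1\|_\infty$, we obtain \eqref{E:Uniform} for $u$, with a constant independent of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Main}(ii)]
Let $h$ be a polynomial, $T>0$, and $G=\phi_{\min(V,T)}h$. We have $\widehat G(n)z^n=\int_\T G(\xi z)\conj\xi^{\,n}d\sigma(\xi)$. Applying Lemma \ref{L:Uniform} to the rotations of $\min(V,T)$, we find for $F\in\hil^\infty$ that
\[|\widehat G(n)|\,|\ip{z^{n+1}F}m|\le C\iint|h(\xi\zeta)F(\zeta)|\,d\sigma(\zeta)\,d\sigma(\xi)=C\|h\|_1\|F\|_1 .\]
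Let $T\to\infty$ and take the supremum over $h$ and $F$. Proposition \ref{P:Coeff} gives $W(n/72)E_{n+1}(m)\le4C$ for all large $n$.
\end{proof}

\subsection{Completion of the proof}

The linearity of $X$ absorbs the constants $2$ and $100$.

\begin{lem}\label{L:Dilation}
Let $X$ be as in Theorem \ref{T:A} and $0\ne\phi\in X$. Then $X$ contains every $g\in\N^+$ with $g^*(t)\le\max(1,\phi^*(t/2))$ on $(0,1)$. Moreover, there is a non-zero $\psi\in X$ with $W_\psi(t)\ge W_\phi(2t)$ for all $t>0$.
\end{lem}

\begin{proof}
Let $f$ be outer, with $|f(e^{2\pi it})|$ equal to $\phi^*(t)$ on $(0,1/2)$ and to $\phi^*(t)/2$ on $(1/2,1)$. Then $f(z)+f(-z)$ belongs to $X$, and its rearrangement is at least $\frac12\phi^*(t/2)\ge\frac12\phi^*(1/2)>0$. This proves the first claim.

In particular $X$ contains the outer function $\psi$ with $\log|\psi(e^{i\theta})|=V_\phi(e^{i\theta/2})$ for $|\theta|<\pi$. We have $V_\psi(\zeta^2)\ge V_\phi(\zeta)$ on $\T$. Hence $P[V_\psi](r^2)\ge P[V_\phi](r)$, which gives the second claim.
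\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The function $\phi=0$ imposes no condition, and (i) trivially implies (ii).

Assume (ii) and let $0\neq\phi\in X$. Seven applications of Lemma \ref{L:Dilation} give a non-zero $\psi\in X$ with $W_\psi(n/100)\ge W_\phi(n)$. By the first claim of that lemma, the hypothesis of Proposition \ref{P:Main}(ii) holds with $V=V_\psi$. This yields (iii).

Assume (iii) and let $0\ne\phi=b/a\in X$. By Lemma \ref{L:Dilation}, $W_\phi(2n)E_n(m)$ is bounded. Proposition \ref{P:Main}(i) with $V=V_\phi$ shows that $m\in\Mult\hb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Quasi}]
Let $K\ge1$ be the constant in the quasi-triangle inequality. Then $\omega(2t)\le2K\omega(t)$, and $f^*(t)\omega(t)\le\|f\|_Y$ for $f\in Y$. Hence for $\phi\in\N^+\cap Y$,
\[V_\phi(e^{i\theta})\le\log\frac{C}{\omega(1/n)}+C\log^+\frac\pi{n|\theta|}.\]
Taking $r=e^{-1/n}$ in \eqref{E:WDef}, we get $W_\phi(n)\lesssim1/\omega(1/n)$. So the condition is sufficient.

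If it fails, choose $n_j$ with $E_{n_j}(m)\ge j(2K)^j\omega(1/n_j)$. For a large fixed $B$, a dyadic decomposition shows that the functions $f_n=\omega(1/n)^{-1}\min(1,(n|\theta|)^{-B})$ are bounded in $Y$. So $f=\sum_j(2K)^{-j}f_{n_j}$ belongs to $Y$. It is symmetric decreasing and $\log f\in L^1(\T)$. Let $\phi$ be outer with modulus $f$. The Poisson integral of $\log^+(n|\theta|)$ at $e^{-y}$ is at most $\log^+(ny)+C$. Therefore
\[W_\phi(n_j)\gtrsim\frac{(2K)^{-j}}{\omega(1/n_j)}\,\inf_{x>0}e^{x-B\log^+x},\]
and $W_\phi(n_j)E_{n_j}(m)\gtrsim j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Orlicz}]
The doubling condition makes $X$ linear and gives $x_n\gtrsim n^\beta$ for some $\beta>0$. By \eqref{E:EnBounds}, the stated condition is thus equivalent to $E_n(m)=O(e^{-cx_n})$ for some $c>0$.

Let $\phi\in X$ and $\eps>0$. Choose $T$ so that $u=\max(V_\phi-T,0)/\eps$ satisfies $\int\Phi(u)\,d\sigma\le\eps/3$. For large $n$ we have $y:=\eps x_n/n\le1$, and the Poisson kernel at $e^{-y}$ is at most $3/y$. Jensen's inequality gives $\Phi(P[u](e^{-y}))\le\eps/y=\Phi(x_n)$. Hence $\log W_\phi(n)\le T+2\eps x_n$, and the condition is sufficient.

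If it fails, choose $n_j$ with $E_{n_j}(m)\ge\exp(-4^{-j}x_{n_j})$, $x_{n_j}\ge4^j$ and $\alpha_j:=2^{-j}x_{n_j}/n_j\le1$. The function $V=\sup_{j\ge1}x_{n_j}1_{\{|\theta|<\alpha_j\}}$ satisfies $\int\Phi(V)\,d\sigma\le1$, so $\phi_V\in X$. For $y\le\alpha_j$ we have $\ell(y)\gtrsim x_{n_j}$, and for $y\ge\alpha_j$ we have $n_jy\ge2^{-j}x_{n_j}$. Thus $\log W(n_j)\gtrsim2^{-j}x_{n_j}$, and $W(n_j)E_{n_j}(m)\to\infty$.
\end{proof}

\section{Range spaces and the second main theorem}\label{S:ProofB}

The logarithm in Theorem \ref{T:B} comes from a competition. The left side of \eqref{E:WeightedHankel} is small unless $w$ is large somewhere. But where $P[w]$ is much larger than $1/L$, the function $1/a$ grows much more slowly than a general member of $\hil^p$. Inequality \eqref{E:Gain} below makes this precise.

\subsection{A common form of the two conditions}

Fix $p$ and let $1/q=1/2+1/p$. If $p>2$, put $k=1$ and note that $1/q+1/s=1$. If $p\le2$, put $s=\infty$ and fix an integer $k>1/q$. In this section $\zeta$ is the variable on $\T$. Define
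\[\kappa_z(\zeta)=(1-\conj z\zeta)^{-k-1},\qquad Dm(z)=\ip m{\zeta\kappa_z}=\frac{(z^{k-1}m)^{(k)}}{k!},\qquad\gamma=\delta^{k-1/p}|Dm| .\]
A computation with Taylor coefficients shows that $\ip{\zeta G}m=\lim_{r\to1}k\int_{|z|<r}G\,\conj{Dm}\,\delta^{k-1}dA$ for $G\in\hil^2$. Hence
\begin{equation}\label{E:Pairing}
|\ip{\zeta G}m|\le k\int_\D|G|\,\delta^{1+1/p}\gamma\,d\tau .
\end{equation}

For $R\ge0$ let $A(\lambda,R)=\{z:|d(z,\lambda)-R|\le1\}$, and let $J(\lambda,R)$ be the norm of $\gamma$ in $L^s(A(\lambda,R),\tau)$. We shall prove that $m\in\U_p$ if and only if
\begin{equation}\label{E:Cond}
J(\lambda,\log L(\lambda))\lesssim L(\lambda)^{1/2},\qquad\lambda\in\D .
\end{equation}

We use the elementary facts
\begin{equation}\label{E:Geometry}
\varrho(z,\lambda):=\frac{\delta(z)\delta(\lambda)}{|1-\conj\lambda z|^2}\approx e^{-d(z,\lambda)},\qquad|L(z)-L(\lambda)|\le d(z,\lambda),\qquad\tau(A(\lambda,R))\approx e^R .
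\end{equation}
Thick annuli can be covered by thin ones as follows. Given $B$ and $\lambda$, take a $\frac12$-net $\{\lambda_i\}$ in the closed hyperbolic disk of radius $B$ about $\lambda$, with cardinality depending only on $B$. Then for all $R\ge0$,
\begin{equation}\label{E:Cover}
\{z:|d(z,\lambda)-R|\le B\}\subset\bigcup_i\{z:|d(z,\lambda_i)-R|\le\tfrac12\}.
\end{equation}
To see this, move $\lambda$ along a geodesic through $z$ until its distance to $z$ is exactly $R$.

\begin{lem}\label{L:Reform}
Assume \eqref{E:Cond}, and put $\Gamma=\gamma/\sqrt L$. For each $B\ge1$, the $L^s(\tau)$-norms of $\Gamma$ on the sets
\[\Sigma_B(\lambda)=\{z:B^{-1}\le L(z)\varrho(z,\lambda)\le B\}\]
are bounded in $\lambda$. Moreover, $\Gamma$ is bounded.
\end{lem}

\begin{proof}
By \eqref{E:Geometry}, on $\Sigma_B(\lambda)$ we have $L(z)\approx L(\lambda)$ and $d(z,\lambda)=\log L(\lambda)+O(1)$, with constants depending on $B$. Apply \eqref{E:Cover} with $R=\log L(\lambda)$. If $L(\lambda)$ is large, then $|\log L(\lambda_i)-R|\le\frac12$, so $\Sigma_B(\lambda)$ is covered by the annuli $A(\lambda_i,\log L(\lambda_i))$. For the remaining $\lambda$, the sets $\Sigma_B(\lambda)$ lie in one compact subset of $\D$. This proves the first claim.

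Every hyperbolic disk of radius $1$ lies in some $\Sigma_B(\lambda)$ with an absolute $B$. So the second claim follows from the subharmonicity of $|Dm|$.
\end{proof}

For $p>2$, \eqref{E:Cond} is the condition in Theorem \ref{T:B}(ii). For $p\le2$, Lemma \ref{L:Reform} and \eqref{E:Geometry} show that \eqref{E:Cond} is equivalent to the boundedness of $\Gamma$. This is the condition in Theorem \ref{T:B}(i) for the function $z^{k-1}m$. By Cauchy's estimates, radial integration and the Leibniz rule, that condition does not depend on $k>1/p$, and it holds for $z^{k-1}m$ exactly when it holds for $m$.

\subsection{From the growth condition to universal multiplier}

Assume \eqref{E:Cond}. Let $a$ be outer with $|a|\le1$ and $\phi:=1/a\in\hil^p$, and put $w=|a|^2$. We shall verify \eqref{E:WeightedHankel}. Constants in this subsection may depend on $p$, $a$ and $m$.

Let $F\in\hil^2$ and $h\in L^2(w\,d\sigma)$ satisfy $\|F\|_w=\|h\|_w=1$. By density we may take $F$ bounded. The functions $f=aF$ and $g=P_+(hw)$ lie in the unit ball of $\hil^2$, and $\int(H_{\conj m}F)\,\zeta hw\,d\sigma=\ip{\zeta Fg}m$. By \eqref{E:Pairing} it is enough to show that
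\begin{equation}\label{E:Goal}
\int_\D|f\phi g|\,\delta^{1+1/p}\gamma\,d\tau\lesssim1 .
\end{equation}

Put $\Phi=P[|\phi|^{p/2}]^{2/p}$, $\Pi=L\cdot P[w]$ and $\eps=1/(2p)$. We claim that
\begin{equation}\label{E:Gain}
|\phi|\lesssim\Phi e^{-\eps\Pi}+\delta^{-\eps}\qquad\text{in }\D .
\end{equation}
Indeed, $w\le1$ and $w\log|\phi|\le1$ on $\T$. So for every $T>0$ we have on $\T$
\[\log\frac{|\phi|}T=\log^+\frac{|\phi|}T-\log^+\frac T{|\phi|}\le\frac2p\Big(\frac{|\phi|}T\Big)^{p/2}+1-w\log T .\]
Take $T=\Phi(z)+\delta(z)^{-\eps}$ and integrate against the Poisson kernel at $z$. This gives $|\phi(z)|\lesssim T^{1-P[w](z)}\le T\delta(z)^{\eps P[w](z)}$, and \eqref{E:Gain} follows.

The term $\delta^{-\eps}$ makes a bounded contribution to \eqref{E:Goal}, since $\|fg\|_1\le1$ and $\gamma\lesssim\sqrt L$. The other term contributes $\int YZ\Gamma\,d\tau$, where
\[Y=|f|\,\Phi\,\delta^{1/q},\qquad Z=\sqrt{\delta L}\,|g|\,e^{-\eps\Pi}.\]
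The non-tangential maximal function of $\Phi$ is in $L^p(\T)$. So that of $|f|\Phi$ has $L^q$-norm $\lesssim1$, and in particular $Y\lesssim1$. Write
\[\eta_z=\delta(z)L(z)\in(0,1],\qquad e_z(\zeta)=\frac{\sqrt{\eta_z}}{|\zeta-z|},\qquad\text{so that}\quad\|e_z\|_w^2=\Pi(z).\]
The Cauchy integral for $g$ gives
\begin{equation}\label{E:ZBound}
Z(z)\le e^{-\eps\Pi(z)}\int_\T e_z|h|w\,d\sigma\le\sqrt{\Pi(z)}\,e^{-\eps\Pi(z)}\lesssim1 .
\end{equation}
Let $\Omega_j=\{Z>2^{-j}\}$ for $j\ge1$. Then $Z\lesssim\sum_j2^{-j}1_{\Omega_j}$, and $\Pi\lesssim j$ on $\Omega_j$.

\begin{lem}\label{L:LevelCarleson}
We have $\int_{\Omega_j}Y^q\,d\tau\lesssim j$.
\end{lem}

\begin{proof}
It suffices to show that $1_{\Omega_j}\delta^{-1}dA$ has Carleson constant $\lesssim j$. Suppose that $z=(1-t)\xi$ and $z'=(1-t')\xi$ lie in $\Omega_j$, where $\xi\in\T$ and $t\le\theta t'$ with $\theta<1$. Then $\eta_z\lesssim\theta^{1/2}\eta_{z'}$. If $|\zeta-\xi|\ge t'$, then $|\zeta-z'|\le4|\zeta-z|$, and so $e_z(\zeta)\lesssim\theta^{1/4}e_{z'}(\zeta)$. Splitting the integral in \eqref{E:ZBound} and using the Cauchy-Schwarz inequality, we get
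\[2^{-j}\lesssim\Big(\int_{|\zeta-\xi|<t'}|h|^2w\,d\sigma\Big)^{1/2}+\theta^{1/4}\sqrt j .\]
Take $\theta=2^{-Cj}$ with $C$ large. Then, for some $c>0$,
\begin{equation}\label{E:Heavy}
\int_{|\zeta-\xi|<t'}|h|^2w\,d\sigma\ge c\,4^{-j}.
\end{equation}

Call a point $(1-t')\xi$ heavy if \eqref{E:Heavy} holds. We have shown that, on each radius, the points of $\Omega_j$ which are not heavy have distances to $\T$ within a factor $1/\theta$ of each other. By the Fubini and Chebyshev theorems, the set of $\xi$ for which $(1-t)\xi$ is heavy has measure $\lesssim4^jt$. So for every arc $I$,
\[\int_I\int_0^{\sigma(I)}1_{\Omega_j}((1-t)\xi)\,\frac{dt}t\,d\sigma(\xi)\lesssim\sigma(I)\log\frac1\theta+\int_0^{\sigma(I)}\min\big(\sigma(I),4^jt\big)\frac{dt}t\lesssim j\sigma(I).\qedhere\]
\end{proof}

\begin{lem}\label{L:Weak}
If $p>2$, then the measure $d\mu=\Gamma^sd\tau$ satisfies $\mu(\Omega_j)\lesssim j4^j$.
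\end{lem}

\begin{proof}
For $z\ne0$ let $\tilde z=(1-\eta_z)z/|z|$, so that $|z-\tilde z|\le\eta_z$. Where $|\zeta-z|\ge\eta_z$, the Cauchy kernels at $z$ and $\tilde z$ differ by at most $2\eta_z/|\zeta-\tilde z|^2$. Where $|\zeta-z|<\eta_z$, the same quantity bounds the Cauchy kernel at $\tilde z$. With $g_1=|g|+2P[|h|w]$ we therefore have
\[Z(z)\le\sqrt{1-|\tilde z|}\,g_1(\tilde z)+\int_{|\zeta-z|<\eta_z}e_z|h|w\,d\sigma .\]
Let $\Omega'$ and $\Omega''$ be the subsets of $\Omega_j$ on which the first and the second term, respectively, exceed $2^{-j-1}$.

Let $\mathcal Mg_1$ be the non-tangential maximal function of $g_1$, with a large fixed aperture. Then $\|\mathcal Mg_1\|_2\lesssim1$. A point $(1-t)\xi$ within hyperbolic distance $1$ of the set
\[S=\{\lambda\in\D:\sqrt{1-|\lambda|}\,g_1(\lambda)>2^{-j-1}\}\]
satisfies $t\gtrsim4^{-j}\mathcal Mg_1(\xi)^{-2}$. These points form a set of $\tau$-measure $\lesssim4^j$. So a maximal $1$-separated subset of $S$ has $\lesssim4^j$ points, and the hyperbolic disks of radius $1$ about them cover $S$. If $d(\tilde z,\lambda)\le1$, then $\varrho(z,\lambda)\approx\varrho(z,\tilde z)\approx1/L(z)$. Thus $\Omega'$ is covered by $\lesssim4^j$ sets $\Sigma_B(\lambda)$ with an absolute $B$, and $\mu(\Omega')\lesssim4^j$ by Lemma \ref{L:Reform}.

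To treat $\Omega''$, fix $\zeta\in\T$ and $x>0$, and consider the points $z$ with $|\zeta-z|<\eta_z$ and $x/2<e_z(\zeta)\le x$. There are none unless $x>1$. In that case let $\lambda=(1-x^{-2})\zeta$. For such $z$ we have $x^{-2}\le|\zeta-z|^2/\eta_z\le|\zeta-z|$. Hence $|1-\conj\lambda z|\approx|\zeta-z|$, and $L(z)\varrho(z,\lambda)\approx e_z(\zeta)^2x^{-2}\approx1$. By Lemma \ref{L:Reform} these points have $\mu$-measure $\lesssim1$. Summing over $x,x/2,x/4,\dots$, we obtain
\begin{equation}\label{E:Kernel}
\int_{\{z\,:\,|\zeta-z|<\eta_z,\ e_z(\zeta)\le x\}}e_z(\zeta)\,d\mu(z)\lesssim x .
\end{equation}
Let $T=Cj2^j$ with $C$ large. For $z\in\Omega''$, the part of $\int e_z|h|w\,d\sigma$ on which $e_z>T|h|$ is at most $\Pi(z)/T\le2^{-j-2}$. So the part on which $|\zeta-z|<\eta_z$ and $e_z\le T|h|$ is at least $2^{-j-2}$. Integrate this inequality over $\Omega''$ and apply \eqref{E:Kernel} with $x=T|h(\zeta)|$. The result is
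\[2^{-j-2}\mu(\Omega'')\lesssim T\int_\T|h|^2w\,d\sigma=T.\qedhere\]
\end{proof}

We can now prove \eqref{E:Goal}. If $p\le2$, then $q\le1$, so $Y\Gamma\lesssim Y^q$. Lemma \ref{L:LevelCarleson} gives $\int YZ\Gamma\,d\tau\lesssim\sum_jj2^{-j}$. If $p>2$, then H\"older's inequality and the two lemmas give
\[\int_\D YZ\Gamma\,d\tau\lesssim\sum_{j\ge1}2^{-j}j^{1/q}(j4^j)^{1/s},\]
and the series converges because $s>2$. Hence \eqref{E:Cond} implies $m\in\U_p$.

\subsection{From universal multiplier to the growth condition}

Let $\varphi_\lambda(z)=(z-\lambda)/(1-\conj\lambda z)$ and $k_\lambda(z)=\sqrt{\delta(\lambda)}/(1-\conj\lambda z)$. We first extract an inequality in which no weight appears.

\begin{lem}\label{L:Test}
There is a constant $C_0\ge1$, depending only on $p$, with the following property. Put $\Theta_\lambda=\varphi_\lambda^n$, where $n=\lceil C_0L(\lambda)\rceil$. For each $m\in\U_p$ there is a constant $M$ such that
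\begin{equation}\label{E:Test}
|\ip{\zeta\Theta_\lambda k_\lambda G}m|\le M\|G\|_q,\qquad G\in\hil^\infty,\ \lambda\in\D .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{L:Range}, \eqref{E:WeightedHankel} holds for $w=u^{-2}$ whenever $1\le u\in L^p(\T)$. These functions $u$ form a complete metric space, and \eqref{E:WeightedHankel} with a given constant is a closed condition on $u$. By Baire's theorem the constant is uniform near some $u_0$, which we may take to be bounded. For a small fixed $\eps>0$, this neighborhood contains $u_0+\eps u$ for all $u\ge1$ with $\|u\|_p^p\le2$. Since $u_0+\eps u\approx u$, one constant $M_1$ works for all these $u$.

For $F\in\hil^\infty$ we have the rank one identity
\[\varphi_\lambda H_{\conj m}F-H_{\conj m}(\varphi_\lambda F)=P_+(\varphi_\lambda H_{\conj m}F)=\ip{\zeta k_\lambda F}m\,k_\lambda .\]
Indeed, the middle expression is orthogonal to $\varphi_\lambda\hil^2$, and $\conj{\varphi_\lambda}k_\lambda=\conj{\zeta k_\lambda}$ on $\T$. Taking weighted norms, we get
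\[|\ip{\zeta k_\lambda F}m|\,P[w](\lambda)^{1/2}\le2M_1\|F\|_w .\]
If $\|F\|_q\le1$, we may choose $u=\max(1,|F|^{q/p})$, and then $|F|^2w\le|F|^q$. Denoting harmonic measure at $\lambda$ by $\omega_\lambda$, we obtain
\begin{equation}\label{E:Small}
|\ip{\zeta k_\lambda F}m|\;\omega_\lambda(|F|\le1)^{1/2}\le2M_1\qquad\text{if }\|F\|_q\le1 .
\end{equation}

With $x=\sin^2(\theta/2)$, the trigonometric polynomial $t_n(\theta)=\sum_{j\ge n/2}\binom njx^j(1-x)^{n-j}$ has degree at most $n$ and takes values in $[0,1]$. For $|\theta|\le\pi/3$ we have $t_n\le(4x(1-x))^{n/2}\le(3/4)^{n/2}$. The same bound holds for $1-t_n$ when $|\theta-\pi|\le\pi/3$. Thus $z^n=Q_1+Q_2$, where the analytic polynomials $Q_1=z^nt_n$ and $Q_2=z^n(1-t_n)$ are bounded by $1$, and each is bounded by $(3/4)^{n/2}$ on an arc of measure $1/3$.

Let $\|G\|_q\le1$ and $F_i=G\cdot(Q_i\circ\varphi_\lambda)$, so that $F_1+F_2=\Theta_\lambda G$. By Chebyshev's inequality, $\omega_\lambda(|G|^q>24/\delta(\lambda))\le1/6$. If $C_0$ is large, then $(3/4)^{nq/2}\le\delta(\lambda)/24$, and hence $\omega_\lambda(|F_i|\le1)\ge1/3-1/6$. Now apply \eqref{E:Small} to $F_1$ and $F_2$.
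\end{proof}

In the rest of this subsection, constants depend only on $p$ and $k$.

\begin{lem}\label{L:MainTerm}
Assume \eqref{E:Test}, fix $\lambda$, and put $\gamma_1(z)=\delta(z)^{k-1/p}|\ip{\zeta\Theta_\lambda\kappa_z}m|$. Then
\[\big\|\gamma_1\,\varrho(\cdot,\lambda)^{1/2}\big\|_{L^s(\D,\tau)}\lesssim M .\]
\end{lem}

\begin{proof}
We take $G=\kappa_z/k_\lambda$. If $p\le2$, then $|1-\conj\lambda\zeta|\le|1-\conj\lambda z|+|1-\conj z\zeta|$ and $kq>1$ give $\|G\|_q\lesssim\delta(z)^{1/q-k-1}/|k_\lambda(z)|$. By \eqref{E:Test}, $\gamma_1(z)\lesssim M\varrho(z,\lambda)^{-1/2}$.

If $p>2$, the functional in \eqref{E:Test} has the form $G\mapsto\ip GU$, with $U\in\hil^s$ and $\|U\|_s\lesssim M$. From $1-\conj\lambda\zeta=(1-\conj z\zeta)+(\conj z-\conj\lambda)\zeta$ we get
\[\ip U{\kappa_z/k_\lambda}=\delta(\lambda)^{-1/2}\big(U(z)+(z-\lambda)U'(z)\big).\]
Since $3/2-1/p=1+1/s$, it follows that
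\[\int_\D\gamma_1^s\,\varrho(\cdot,\lambda)^{s/2}d\tau\lesssim\int_\D|U'|^s\delta^{s-1}dA+\int_\D|U|^s\frac{\delta^{s-1}}{|1-\conj\lambda z|^s}\,dA .\]
The first integral on the right is $\lesssim\|U\|_s^s$ by the Littlewood-Paley inequality, as $s\ge2$. So is the second: the weight has bounded integrals over the circles $|z|=r$, and therefore defines a Carleson measure.
\end{proof}

It remains to remove the factor $\Theta_\lambda$.

\begin{prop}\label{P:Remove}
Condition \eqref{E:Test} implies that $J(\lambda,\log L(\lambda))\lesssim ML(\lambda)^{1/2}$.
\end{prop}

\begin{proof}
Condition \eqref{E:Test} is preserved, with the same $M$, under rotations of $m$ and under averages of rotations. So it holds for the dilations $m(rz)$, and we may assume that $\gamma$ is bounded. For $K\ge3$ to be chosen later, the quantity
\[\mathcal S=\sup_{\lambda\in\D,\ R\ge0}\frac{J(\lambda,R)}{(e^R+KL(\lambda))^{1/2}}\]
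is then finite. No constant below depends on $K$.

\emph{Large radii.} We claim that there is $\eps>0$ such that
\begin{equation}\label{E:Large}
J(\lambda,R)\lesssim(M+K^{-\eps}\mathcal S)\,e^{R/2}\qquad\text{if }e^R\ge KL(\lambda).
\end{equation}
Fix such $\lambda$ and $R$, and write $\Theta=\Theta_\lambda=\varphi_\lambda^n$. By \eqref{E:Geometry},
\begin{equation}\label{E:Neighbours}
J(\lambda',R)\lesssim\mathcal S\,e^{R/2}\big(1+d(\lambda,\lambda')\big)^{1/2},\qquad\lambda'\in\D .
\end{equation}
For $z\in A(\lambda,R)$ we have $1-|\Theta(z)|^2\le n\varrho(z,\lambda)\lesssim1/K$. The Schwarz-Pick inequality $\varrho(\Theta(z),\Theta(\xi))\ge\varrho(z,\xi)$ gives, for $\xi\in\D$ and $0<\eps\le1$,
\[|1-\conj{\Theta(z)}\Theta(\xi)|\le2\min\Big(1,\frac{1-|\Theta(z)|^2}{\varrho(z,\xi)}\Big)\lesssim\big(K\varrho(z,\xi)\big)^{-\eps}.\]
Write $\kappa_z=\conj{\Theta(z)}\Theta\kappa_z+(1-\conj{\Theta(z)}\Theta)\kappa_z$ and apply \eqref{E:Pairing} to the second term. We find that $\gamma\lesssim\gamma_1+K^{-\eps}\gamma_2$ on $A(\lambda,R)$, where
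\[\gamma_2(z)=\int_\D\varrho_{k-1/p-\eps,\,1+1/p-\eps}(z,\xi)\,\gamma(\xi)\,d\tau(\xi),\qquad\varrho_{\alpha,\beta}(z,\xi)=\frac{\delta(z)^\alpha\delta(\xi)^\beta}{|1-\conj z\xi|^{\alpha+\beta}} .\]
By Lemma \ref{L:MainTerm}, the norm of $\gamma_1$ in $L^s(A(\lambda,R),\tau)$ is $\lesssim Me^{R/2}$. For $\gamma_2$ we use that $\varrho=\varrho_{1,1}$, and the standard estimate \cite[Theorem 1.7]{HKZ}
\begin{equation}\label{E:FR}
\sup_{z\in\D}\int_\D\varrho_{\alpha,\beta}(z,\xi)\,d\tau(\xi)<\infty\qquad\text{if }\alpha>0,\ \beta>1 .
\end{equation}

Suppose first that $p\le2$, and let $z\in A(\lambda,R)$. Each $\xi\in\D$ lies in some $A(\lambda',R)$ with $d(\lambda,\lambda')\le d(z,\xi)$. So \eqref{E:Neighbours} gives $\gamma(\xi)\lesssim\mathcal Se^{R/2}\varrho(z,\xi)^{-\eps}$. If $\eps$ is small, then \eqref{E:FR} gives $\gamma_2(z)\lesssim\mathcal Se^{R/2}$.

Suppose next that $p>2$. Choose $\nu>1$ and $\eps>0$ with $\nu/s+\eps<1/2$. Apply H\"older's inequality, and then \eqref{E:FR} with
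\[\alpha=q\Big(1-\frac1p-\eps-\frac\nu s\Big)>0,\qquad\beta=q\Big(1+\frac1p-\eps-\frac\nu s\Big)>1 .\]
We obtain $\gamma_2(z)^s\lesssim\int\varrho(z,\xi)^\nu\gamma(\xi)^sd\tau(\xi)$. An automorphism of $\D$ which interchanges $\lambda$ and $\xi$ shows that
\[\int_{A(\lambda,R)}\varrho(z,\xi)^\nu d\tau(z)=\int_{A(\xi,R)}\varrho(\lambda',\lambda)^\nu d\tau(\lambda').\]
By Fubini's theorem, \eqref{E:Neighbours} and \eqref{E:FR},
\[\int_{A(\lambda,R)}\gamma_2^s\,d\tau\lesssim\int_\D\varrho(\lambda',\lambda)^\nu J(\lambda',R)^s\,d\tau(\lambda')\lesssim\mathcal S^se^{Rs/2}.\]
This proves \eqref{E:Large} in both cases.

\emph{Small radii.} Let $e^R<KL(\lambda)$. Define $R'$ by $e^{R'}=C_1KL(\lambda)\log K$, where $C_1$ is a large absolute constant. Take two points $\lambda_\pm$ at distance $t=R'-R$ from $\lambda$, in opposite directions. For $z\in A(\lambda,R)$, the direction from $\lambda$ to one of them makes an angle of at least $\pi/2$ with the direction to $z$. For that point the hyperbolic law of cosines gives $\cosh d(z,\lambda_\pm)\ge\cosh t\,\cosh d(z,\lambda)$. With the triangle inequality, this yields $|d(z,\lambda_\pm)-R'|\le3$.

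By \eqref{E:Cover}, the set $A(\lambda,R)$ is thus covered by a bounded number of annuli $A(\lambda_i,R')$ with $d(\lambda,\lambda_i)\le R'+3$. If $C_1$ is large enough, then $L(\lambda_i)\le L(\lambda)+R'+3\le e^{R'}/K$. So \eqref{E:Large} applies to these annuli, and
\[J(\lambda,R)\lesssim(M+K^{-\eps}\mathcal S)\big(KL(\lambda)\log K\big)^{1/2}.\]

Altogether, $\mathcal S\le C(\log K)^{1/2}(M+K^{-\eps}\mathcal S)$. Fix $K$ so large that $C(\log K)^{1/2}K^{-\eps}\le1/2$. Then $\mathcal S\lesssim M$, and the choice $R=\log L(\lambda)$ finishes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T:B}]
We have shown that \eqref{E:Cond} describes $\U_p$, which proves (i) and (ii).

Put $\beta_p=\min(1/2,1/p)=1/2-1/s$. By \eqref{E:Geometry}, the estimate $\gamma\lesssim L^{\beta_p}$ implies \eqref{E:Cond}. This covers all $m\in\Lambda^a_{1/p}$, for which $\gamma$ is bounded. It also covers the lacunary series with $\beta\le\beta_p$, for which $\gamma\lesssim L^\beta$.

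Conversely, let $m\in\U_p$ and let $n$ be large. The ring $\{1/n\le\delta\le2/n\}$ is covered by $O(n/\log n)$ sets $\Sigma_B(\lambda)$, with $1-|\lambda|=(\log n)/n$ and an absolute $B$. The $L^s(\tau)$-norm of $\gamma$ on this ring is $\gtrsim n^{1/s+1/p}|\widehat m(n)|$, by Cauchy's formula for the coefficients of $Dm$. Lemma \ref{L:Reform} then gives
\[|\widehat m(n)|\lesssim n^{-1/p}(\log n)^{\beta_p},\]
which excludes $\beta>\beta_p$. Finally, members of $\Lambda^a_{1/p}$ satisfy $\widehat m(n)=O(n^{-1/p})$. So the series with $\beta=\beta_p$ lies in $\U_p\setminus\Lambda^a_{1/p}$.
\end{proof}

\section{Further comments and remarks}\label{S:Final}

\subsection{Quotients of bounded mean oscillation}

In \cite[Section 6.2]{MS} it is asked what the universal multipliers for $\F(\BMOA)$ are. The answer is all of $\hil^\infty$. Let $\phi=b/a\in\BMOA$ and let $f$ be a polynomial, so that $f_+=P_+(\conj\phi f)$. Then
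\[\|f/a\|_2^2=\|f\|_2^2+\|\conj\phi f\|_2^2=\|f\|_{\hb}^2+\|H_{\conj\phi}f\|_2^2\approx\|f\|^2_{\hb}\]
by Nehari's theorem. The polynomials are dense in $\hb$ (see \cite{Sarason}), and their products with the outer function $1/a\in\hil^2$ are dense in $\hil^2$. Hence $\hb=a\hil^2$, and every bounded analytic function multiplies this space.

\subsection{What is not covered}

For the non-linear family of symbols dominated by one fixed distribution, Proposition \ref{P:Main} leaves a gap between the rates $W(n/100)$ and $W(2n)$. It is a characterization when $W(2t)\lesssim W(t)$, but we do not claim one in general. We have also not treated the family of spaces $\hb$ which contain the Dirichlet space, proposed in \cite[Section 6.3]{MS}. Membership in that family depends on the inner factor of $b$, as shown in \cite{MS2}, so Theorem \ref{T:A} does not apply to it.

\begin{thebibliography}{99}

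\bibitem{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43 (1976), 245--268.

\bibitem{BG} A. Bonami and S. Grellier, \emph{Hankel operators and weak factorization for Hardy-Orlicz spaces}, arXiv:0902.2138.

\bibitem{DM} B. M. Davis and J. E. McCarthy, \emph{Multipliers of de Branges spaces}, Michigan Math. J. 38 (1991), 225--240.

\bibitem{DRS} P. L. Duren, B. W. Romberg and A. L. Shields, \emph{Linear functionals on $H^p$ spaces with $0<p<1$}, J. Reine Angew. Math. 238 (1969), 32--60.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman Spaces}, Springer, New York, 2000.

\bibitem{Lesnik} K. Le\'snik, \emph{Toeplitz and Hankel operators between distinct Hardy spaces}, arXiv:1708.00910.

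\bibitem{LS} B. A. Lotto and D. Sarason, \emph{Multipliers of de Branges-Rovnyak spaces}, Indiana Univ. Math. J. 42 (1993), 907--920.

\bibitem{MS2} B. Malman and D. Seco, \emph{Embeddings into de Branges-Rovnyak spaces}, arXiv:2404.00736.

\bibitem{MS} B. Malman and D. Seco, \emph{Universal multipliers for Sub-Hardy Hilbert spaces}, arXiv:2410.13438.

\bibitem{MaSt} M. Masty{\l}o and B. Stani\'ow, \emph{Multipliers and characterization of the dual of Nevanlinna-type spaces}, Nagoya Math. J., published online in 2023.

\bibitem{Sarason} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

\bibitem{ST} B. F. Sehba and E. Tchoundja, \emph{Hankel operators on holomorphic Hardy-Orlicz spaces}, arXiv:1205.7058.

\bibitem{TVZ} S. Treil, A. Volberg and D. Zheng, \emph{Hilbert transform, Toeplitz operators and Hankel operators, and invariant $A_\infty$ weights}, Rev. Mat. Iberoam. 13 (1997), 319--360.

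\bibitem{Zheng} D. Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. 138 (1996), 477--501.

\end{thebibliography}

\end{document}
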